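\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\N}{{\bf N}}
\newcommand{\Op}{{\rm Op}_h^w}
\newcommand{\Hol}{{\rm Hol}}
\newcommand{\G}{{\cal G}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}{\medskip\noindent{\em Proof:}}{\hfill$\Box$\medskip}
\newcommand{\remark}{\medskip\noindent{\it Remark}. }

\title{Semiclassical Gevrey operators and H\"older exponential weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract}: We determine the exponentially weighted spaces of entire
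functions on which semiclassical Gevrey pseudodifferential operators are
uniformly bounded, for every Gevrey index $s\geq 1$. Up to equivalence of norms,
the weight has to differ from the quadratic one by a function satisfying a
H\"older condition of exponent $1/s$, and we find the optimal H\"older constant.
Conversely, uniform boundedness on these spaces characterizes the semiclassical
Gevrey operators. The main tool is an exact representation of the Weyl
quantization of a non-decaying symbol in terms of magnetic translations.

\tableofcontents

\section{Introduction and statement of results}
\label{sec1}

How much can the weight of a Bargmann space be perturbed before semiclassical
pseudodifferential operators with Gevrey symbols cease to be uniformly bounded?
Sufficient conditions were found by Hitrik, Lascar, Sj\"ostrand, and Zerzeri
\cite{HLSZ1}, \cite{HLSZ2}. In this paper we give a necessary and sufficient
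condition. We begin with the notation.

\medskip
Let $\Phi_0$ be a strictly plurisubharmonic quadratic form on $\C^n$. All lengths
and gradients on $\C^n$ will be measured in the Hermitian norm
\begin{equation}
\label{levi}
\abs{x}^2=4\,\Phi''_{0,\ov{x}x}\,x\cdot\ov{x}.
\end{equation}
Functions on
$\Lambda_{\Phi_0}=\{(x,\frac{2}{i}\partial_x\Phi_0(x));\,x\in\C^n\}$ will be
regarded as functions of $x\in\C^n$. For $s\geq 1$ and $\tau>0$, let
$\G^{s,\tau}$ be the Banach space of all $a\in C^\infty(\Lambda_{\Phi_0})$ such that
\begin{equation}
\label{gnorm}
\norm{a}_{s,\tau}:=\sup_{k\in\N}\,\sup_{\abs{\theta}=1}
\left(\frac{\tau}{s}\right)^{sk}\frac{\norm{\partial_\theta^k a}_{L^\infty}}{(k!)^s}<\infty .
\end{equation}
Here $\partial_\theta$ is the real directional derivative along $\theta\in\C^n$.
By polarization, the union of the spaces $\G^{s,\tau}$, $\tau>0$, is the usual
global Gevrey class $\G^s_b(\Lambda_{\Phi_0})$, defined by the bounds
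$\abs{\partial^\alpha a}\leq C^{1+\abs{\alpha}}(\alpha!)^s$.

\medskip
Let $0<h\leq 1$, and let ${\cal S}_h$ be the space of entire functions $u$ for
which $e^{-\Phi_0/h}u$ is rapidly decreasing. For $u\in{\cal S}_h$ and
$a\in L^\infty(\Lambda_{\Phi_0})$, the Weyl quantization is
\begin{equation}
\label{weyl}
\Op(a)u(x)=\frac{1}{(2\pi h)^n}\iint_{\Gamma(x)}e^{\frac{i}{h}(x-y)\cdot\theta}
a\left(\frac{x+y}{2},\theta\right)u(y)\,dy\wedge d\theta,
\end{equation}
where $\Gamma(x)$ is the contour $\theta=\frac{2}{i}\partial_x\Phi_0((x+y)/2)$, see
\cite{Sj96}, \cite{HiSj}. If $\Phi:\C^n\to\R$ is a locally bounded Borel function,
possibly depending on $h$, we put
$$
\norm{u}_\Phi^2=\int\abs{u(x)}^2e^{-2\Phi(x)/h}\,dx,\qquad
H_\Phi=\{u\in\Hol(\C^n);\ \norm{u}_\Phi<\infty\},
$$
with $dx$ the Lebesgue measure. The known results are as follows.

\begin{theo}[\cite{HLSZ1}, \cite{HLSZ2}]
\label{old}
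Let $s>1$, $a\in\G^s_b(\Lambda_{\Phi_0})$, and let $f\in C^{1,1}(\C^n;\R)$ satisfy
\begin{equation}
\label{oldhyp}
\norm{\nabla^kf}_{L^\infty}\leq\frac{1}{C}h^{1-\frac1s}
\end{equation}
with $C$ sufficiently large, for $k=0,1$ if $s\geq 2$, and for $k=0,1,2$ if
$1<s<2$. Then $\Op(a)=\Oo(1):H_{\Phi_0+f}\to H_{\Phi_0+f}$.
\end{theo}

The version with $k=0,1,2$ is proved in \cite{HLSZ1}, for all $s>1$, by deforming
the contour in (\ref{weyl}). The second derivatives are removed in \cite{HLSZ2},
by a decomposition into rank one operators, when $s\geq2$, and also for compactly
supported symbols when $s>1$. See \cite{HLSZ3} for a survey, \cite{X} for an
application to resolvent estimates, and \cite{R}, \cite{GJ} for related uses of
exponential weights in the Gevrey category.

\medskip
As we shall allow unbounded $\Phi-\Phi_0$, we need to say what $\Op(a)$ means on
$H_\Phi$. If $a\in L^\infty$ has a compactly supported Fourier transform, then
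$\Op(a)$ extends continuously to all of $\Hol(\C^n)$, as we shall see in
Section~\ref{sec2}. For a general bounded continuous $a$ and $u\in\Hol(\C^n)$ we set
\begin{equation}
\label{ext}
\Op(a)u=\lim_{N\to\infty}\Op(a^{(N)})u,\qquad a^{(N)}=\chi(D/N)a,
\end{equation}
whenever the limit exists locally uniformly. Here $\chi\in C_0^\infty$ is fixed and
equal to $1$ on the unit ball. This agrees with (\ref{weyl}) on ${\cal S}_h$. When
we say that $\Op(a)$ is bounded on $H_\Phi$, the existence of the limit for all
$u\in H_\Phi$ is part of the statement. For the weights in the next theorem,
${\cal S}_h\cap H_\Phi$ is dense in $H_\Phi$, so (\ref{ext}) is simply the extension by
continuity.

\begin{theo}
\label{main}
Let $s\geq1$, $0\leq\eps<\tau$, and $B\geq0$. There is a constant
$C=C(n,s,\tau,\eps,B)$ such that if $0<h\leq1$ and $f:\C^n\to\R$ is a Borel function with
\begin{equation}
\label{H}
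\abs{f(x)-f(y)}\leq\eps\,h^{1-\frac1s}\abs{x-y}^{\frac1s}+Bh,\qquad x,y\in\C^n,
\end{equation}
then
\begin{equation}
\label{mainest}
\norm{\Op(a)}_{{\cal L}(H_{\Phi_0+f})}\leq C\norm{a}_{s,\tau},\qquad a\in\G^{s,\tau}.
\end{equation}
This is false for $\eps=\tau$: there is an $h$-independent $a\in\G^{s,\tau}$ such that
$\Op(a)$ does not map $H_{\Phi_0+f}$ into itself for any $h\in(0,1]$, when
$f(x)=-\tau h^{1-\frac1s}\abs{x}^{\frac1s}$.
\end{theo}

Since $\min(2,t)\leq2^{1-1/s}t^{1/s}$, the bounds (\ref{oldhyp}) for $k=0,1$ imply
(\ref{H}) with $B=0$ and $\eps=2^{1-1/s}/C$. Thus the main theorem of \cite{HLSZ2}
holds for every $s\geq1$, without the $C^{1,1}$ assumption, as soon as
\begin{equation}
\label{bestC}
C>2^{1-\frac1s}/\tau .
\end{equation}
For $s>1$ this value cannot be lowered, see Section~\ref{sec4}. Notice also that
(\ref{H}) allows $f$ to be unbounded and to have cusps.

\medskip
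Our second result says that there are no other admissible weights. Let $\sigma$ be
the complex symplectic form on $\C^{2n}$. For $w\in\C^n$, we write
$T_w=e^{i\sigma((x,hD_x),W)/h}$ for the magnetic translation associated with the
point $W\in\Lambda_{\Phi_0}$ above $w$, see (\ref{T}).

\begin{theo}
\label{weights}
Let $s\geq1$, $\eps_0\geq0$, and let $\Phi_h$, $0<h\leq1$, be any locally bounded Borel
functions with $H_{\Phi_h}\neq\{0\}$. The following conditions are equivalent, all
constants being independent of $h$.
\begin{itemize}
\item[{\rm (i)}] For all $\tau>\eps_0$ and all $a\in\G^{s,\tau}$, we have
$\Op(a)=\Oo(1):H_{\Phi_h}\to H_{\Phi_h}$.
\item[{\rm (ii)}] For every $\eps>\eps_0$, we have
$\norm{T_{h\eta}}_{{\cal L}(H_{\Phi_h})}\leq C_\eps\,e^{\eps\abs{\eta}^{1/s}}$, $\eta\in\C^n$.
\item[{\rm (iii)}] There are Borel functions $f_h$ such that
$\norm{u}_{\Phi_h}\asymp\norm{u}_{\Phi_0+f_h}$ for all $u\in\Hol(\C^n)$, and such that for
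every $\eps>\eps_0$, the condition {\rm (\ref{H})} holds for $f_h$ with some $B=B_\eps$.
\end{itemize}
\end{theo}

When $\eps_0=0$, the condition (i) concerns the whole class
$\G^s_b(\Lambda_{\Phi_0})$. Next we show that the Gevrey regularity of the symbol is
necessary as well. If $f$ is bounded, then $H_{\Phi_0+f}=H_{\Phi_0}$ as linear
spaces. For $A\in{\cal L}(H_{\Phi_0})$ we may therefore define
\begin{equation}
\label{Meps}
M_\eps(A)=\sup\left\{\norm{A}_{{\cal L}(H_{\Phi_0+f})};\ f\hbox{ is bounded and
satisfies (\ref{H}) with }B=0\right\}.
\end{equation}

\begin{theo}
\label{beals}
Let $s\geq1$ and $0<\tau<\eps$. There is a constant $C=C(n,s,\tau,\eps)$ such that if
$0<h\leq1$ and $A\in{\cal L}(H_{\Phi_0})$ satisfies $M_\eps(A)<\infty$, then $A=\Op(a)$ with
$a\in\G^{s,\tau}$ and $\norm{a}_{s,\tau}\leq CM_\eps(A)$.
\end{theo}

Together with Theorem~\ref{main}, this is a characterization in the spirit of Beals
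\cite{B}. A family $A_h$ has Weyl symbols which are bounded in some $\G^{s,\tau}$ if
and only if $M_\eps(A_h)$ is bounded for some $\eps>0$, and the supremum of such $\tau$
equals the supremum of such $\eps$. We do not try to decide what happens for an
individual weight or symbol exactly at the threshold.

\medskip
Finally, for Lipschitz weights the constant $\Oo(1)$ in Theorem~\ref{old} can be
identified.

\begin{theo}
\label{normthm}
Let $f$ be as in the first part of Theorem~{\rm \ref{main}}, and assume in addition that
$f$ is Lipschitz with $\norm{\nabla f}_{L^\infty}\leq1$. Then, with $C=C(n,s,\tau,\eps,B)$,
$$
\abs{\,\norm{\Op(a)}_{{\cal L}(H_{\Phi_0+f})}-\norm{a}_{L^\infty}}
\leq C\left(h+\norm{\nabla f}_{L^\infty}\right)\norm{a}_{s,\tau}.
$$
\end{theo}

For weights satisfying (\ref{oldhyp}) with $k=0,1,2$, an upper bound of this kind
also follows from the Toeplitz identity of Xiong \cite[Section 2]{X}.

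\medskip
Let us comment on the method and its sources. We follow \cite{HLSZ2} in combining
magnetic translations with a Wiener type description of the symbols, which goes
back to Sj\"ostrand \cite{Sj94}. For fixed $h$, the boundedness of such operators on
modulation spaces with moderate weights, and their characterization by the decay of
Gabor matrices, are well known. See Gr\"ochenig \cite{G}, Gr\"ochenig--Rzeszotnik
\cite{GR}, and Cordero--Nicola--Rodino \cite{CNR}, and also Hitrik--Johnson \cite{HJ}
for recent work on the Bargmann side. Our concern is the uniformity in $h$. An
argument based on coherent states works on balls of radius $h^{1/2}$. On such a ball
$f/h$ may vary by a multiple of $h^{1/2-1/s}$ under (\ref{oldhyp}), which explains the
restriction $s\geq2$ in \cite{HLSZ2}. Under (\ref{H}) it may vary by
$\eps h^{-1/(2s)}$, which is unbounded for every $s$. We work instead on balls of radius
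$h$, where $f/h$ has bounded oscillation, and where holomorphic functions still have
the mean value property. This gives an exact formula, Proposition~\ref{rep}, which
extends the Fourier inversion argument of \cite[Section 3]{HLSZ2} to symbols without
decay. For the converse we test the operator on monomials, using weights with a cusp.

\medskip
The representation formula is proved in Section~\ref{sec2}, where it is used to bound
$\Op(a)$ on an arbitrary weighted space. Theorems \ref{main}, \ref{weights},
\ref{beals}, and \ref{normthm} are then proved in Sections \ref{sec3}, \ref{sec4},
\ref{sec5}, and \ref{sec6}, respectively.

\section{Magnetic translations and a representation formula}
\label{sec2}

After a complex linear change of variables, (\ref{levi}) is the standard norm and
$\Phi_0=\abs{x}^2/4+{\rm Re}\,q$, with $q$ a holomorphic quadratic form. Since
$q(x)-q(y)=(x-y)\cdot q'((x+y)/2)$, conjugation by $e^{q/h}$ removes $q$ from
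(\ref{weyl}) and from all the weights, leaving the symbol unchanged as a function of
$x$. We assume from now on that
$$
\Phi_0(x)=\abs{x}^2/4,\qquad\hbox{and we write}\qquad\wt u=e^{-\Phi_0/h}u .
$$
With $z=(x+y)/2$, the formula (\ref{weyl}) becomes
\begin{equation}
\label{model}
\Op(a)u(x)=\frac{1}{(\pi h)^n}\int e^{(x-z)\cdot\ov z/h}a(z)\,u(2z-x)\,dz,\qquad u\in{\cal S}_h .
\end{equation}
The integrand has modulus $e^{\Phi_0(x)/h}\abs{a(z)}\abs{\wt u(2z-x)}$ and is holomorphic in
$x$. Thus $\Op(a)u$ is entire. The space ${\cal S}_h$ contains the polynomials.

\medskip
The symplectic form on $\Lambda_{\Phi_0}$ is $\sigma(x,\eta)={\rm Im}\,(\ov x\cdot\eta)$, and we put
$$
e_\eta(x)=e^{i\sigma(x,\eta)}=e^{(\ov x\cdot\eta-x\cdot\ov\eta)/2}.
$$
The magnetic translations act on all entire functions by
\begin{equation}
\label{T}
T_wu(x)=e^{-(x\cdot\ov w/2+\abs{w}^2/4)/h}\,u(x+w).
\end{equation}
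One checks directly, see also \cite[Section 2]{HLSZ2}, that
\begin{equation}
\label{Tprop}
\big|\wt{T_wu}(x)\big|=\abs{\wt u(x+w)},\qquad T_wu(0)=\wt u(w),\qquad
T_wT_z=e^{i\sigma(w,z)/2h}\,T_{w+z}.
\end{equation}
In particular $\norm{T_wu}_{\Phi_0+f(\cdot+w)}=\norm{u}_{\Phi_0+f}$. For $a=e_\zeta$, the
substitution $z=x+h\zeta/2+\theta$ turns the integrand in (\ref{model}) into
$e^{-\abs{\theta}^2/h}$ times an entire function of $\theta$, whose value at $0$ is
$T_{h\zeta}u(x)$. Hence
\begin{equation}
\label{Ope}
\Op(e_\zeta)=T_{h\zeta}.
\end{equation}
For fixed $u$ and $x$, (\ref{model}) is the integral of $a$ against an $L^1$ function. Two
functionals of this form coincide if they agree on all $e_\zeta$, since the Fourier
transformation is injective on $L^1$. Thus (\ref{Tprop}) and (\ref{Ope}) give
\begin{equation}
\label{cov}
T_w\,\Op(a)\,T_{-w}=\Op(a(\cdot+w)).
\end{equation}

We define Fourier multipliers by $m(D)e_\zeta=m(\zeta)e_\zeta$. For $m\in{\cal S}(\C^n)$ this means that
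$$
m(D)a(x)=\int\check m(y)\,a(x+y)\,dy,\qquad
\check m(y)=\frac{1}{(2\pi)^{2n}}\int m(\zeta)e_{-\zeta}(y)\,d\zeta .
$$
If $m$ is supported in a ball of radius $1$, integration by parts shows that
\begin{equation}
\label{mult}
\norm{m(D)}_{{\cal L}(L^\infty)}\leq\norm{\check m}_{L^1}\leq C_n\norm{m}_{C^{2n+1}}.
\end{equation}
Fix a {\em radial} function $0\leq\psi\in C_0^\infty(\{\abs{\theta}<1\})$ with $\int\psi=1$. For
$a\in{\cal S}'(\C^n)$, set
\begin{equation}
\label{U}
a_\eta=\psi(D-\eta)a,\qquad U_a(\eta)=\norm{a_\eta}_{L^\infty},\qquad\eta\in\C^n .
\end{equation}
Then $a=\lim_{N\to\infty}\int_{\abs{\eta}\leq N}a_\eta\,d\eta$ in ${\cal S}'$. Up to a unimodular
factor, $a_\eta(x)$ is the Fourier transform at $\eta$ of $\check\psi(\cdot-x)a$, so $U_a$ is the
usual majorant in the Wiener condition of \cite{Sj94}.

\begin{prop}
\label{rep}
Let $c_h=\int\psi(\theta)e^{-h\abs{\theta}^2/4}\,d\theta\in[e^{-h/4},1]$. For $a\in L^\infty(\C^n)$ and
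$u\in{\cal S}_h$, we have
\begin{equation}
\label{formula}
\Op(a)u(x)=\frac{1}{c_h}\int a_\eta\left(x+\frac{h\eta}{2}\right)e_{-\eta}(x)\,T_{h\eta}u(x)\,d\eta .
\end{equation}
\end{prop}

\begin{proof}
We have $a_\eta(t)=\int\check\psi(y)e_{-\eta}(y)a(t+y)\,dy$, and $\eta\mapsto T_{h\eta}u(x)$ is
integrable. By Fubini's theorem, the right hand side of (\ref{formula}) is the integral of
$a$ against an $L^1$ function. It is therefore enough to take $a=e_\zeta$. Writing
$\eta=\zeta+\theta$ and using (\ref{Tprop}), we find that the integrand is then
$$
\psi(\theta)\,e_{-\theta}(x)\,e^{ih\sigma(\theta,\zeta)/2}\,T_{h(\theta+\zeta)}u(x)
=\psi(\theta)\,e_{-\theta}(x)\,T_{h\theta}v(x),\qquad v=T_{h\zeta}u .
$$
By (\ref{T}), this is equal to
$$
\psi(\theta)e^{-h\abs{\theta}^2/4}\cdot e^{-\ov x\cdot\theta/2}\,v(x+h\theta).
$$
The first factor is radial and the second is holomorphic in $\theta$. The integral is
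therefore $c_hv(x)$, which equals $c_h\Op(e_\zeta)u(x)$ by (\ref{Ope}).
\end{proof}

It follows from (\ref{formula}) and (\ref{Tprop}) that
\begin{equation}
\label{dom}
\big|\wt{\Op(a)u}(x)\big|\leq e^{h/4}\int U_a(\eta)\abs{\wt u(x+h\eta)}\,d\eta .
\end{equation}
If $a\in L^\infty$ has a compactly supported Fourier transform, then $U_a$ is bounded with
compact support. Since polynomials are dense in $\Hol(\C^n)$, the operator $\Op(a)$ then
has a unique continuous extension to $\Hol(\C^n)$, for which (\ref{formula}) and
(\ref{dom}) remain valid. This is the extension used in (\ref{ext}).

\begin{theo}
\label{transfer}
Let $\Phi$ be a locally bounded Borel function and let $a$ be bounded and continuous. Then
\begin{equation}
\label{transferest}
\norm{\Op(a)}_{{\cal L}(H_\Phi)}\leq e^{h/4}\int U_a(\eta)\,\norm{T_{h\eta}}_{{\cal L}(H_\Phi)}\,d\eta ,
\end{equation}
whenever the right hand side is finite.
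\end{theo}

\begin{proof}
The function $\eta\mapsto\norm{T_{h\eta}}_{{\cal L}(H_\Phi)}\in[0,\infty]$ is lower semicontinuous by
Fatou's lemma, hence measurable. If the Fourier transform of $a$ has compact support,
(\ref{transferest}) follows from (\ref{formula}) and Minkowski's inequality. In general we
have $U_{a^{(N)}}\leq\norm{\check\chi}_{L^1}U_a$, and $(a^{(N)})_\eta=a_\eta$ for $\abs{\eta}\leq N-1$.
Applying the estimate to $a^{(N)}-a^{(N')}$, we see that $\Op(a^{(N)})$ is a Cauchy
sequence in ${\cal L}(H_\Phi)$. By dominated convergence its limit satisfies
(\ref{transferest}). Convergence in $H_\Phi$ implies locally uniform convergence, so the
limit is the operator (\ref{ext}).
\end{proof}

\remark The same proof works for the weighted $L^p$ norms, $1\leq p\leq\infty$, and so will
the proof of (\ref{mainest}).

\medskip
We shall also need a mean value inequality. Since
$\abs{T_xu(y)}=e^{\abs{y}^2/4h}\abs{\wt u(x+y)}$ and $T_xu$ is holomorphic, we have for
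$0<\varrho\leq h^{1/2}$,
\begin{equation}
\label{mean}
\sup_{\abs{y}\leq3\varrho/2}\abs{T_xu(y)}\leq C_n\,{\cal M}_\varrho u(x),\qquad
{\cal M}_\varrho u(x):=\frac{1}{\varrho^{2n}}\int_{\abs{y}\leq2\varrho}\abs{\wt u(x+y)}\,dy .
\end{equation}
If $f$ satisfies (\ref{H}), we may take $\varrho=h$ and apply the Cauchy--Schwarz inequality to get
\begin{equation}
\label{point}
\abs{\wt u(x)}\leq Ch^{-n}e^{f(x)/h}\norm{u}_{\Phi_0+f},\qquad C=C(n,\eps,B).
\end{equation}

Let us also verify the density claimed in the introduction. The Bergman projection $\Pi$
onto $H_{\Phi_0}$, conjugated by $e^{-\Phi_0/h}$, has a kernel of modulus
$(2\pi h)^{-n}e^{-\abs{x-y}^2/4h}$. If $\Phi=\Phi_0+f$ with $f$ as in (\ref{H}), then for fixed $h$
the operator $\Pi$ is bounded on $L^2(e^{-2\Phi/h}dx)$ by Schur's lemma. It reproduces
$H_\Phi$ by the mean value property. Every $u\in H_\Phi$ is thus the limit of
$\Pi(1_{\abs{x}\leq N}u)\in{\cal S}_h\cap H_\Phi$.

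\section{Wiener conditions and H\"older weights}
\label{sec3}

That the Gevrey classes can be described by the decay of $U_a$ is well known, see
\cite[Section 3]{CNR} and \cite[Section 4]{HLSZ2}. We need a version in which nothing is
lost in the exponent. By Stirling's formula,
\begin{equation}
\label{stirling}
\max_{k\in\N}\frac{t^k}{k!}=\frac{t^{[t]}}{[t]!}\asymp\frac{e^t}{(1+t)^{1/2}},\qquad t>0 .
\end{equation}
Since $\partial_\theta e_\eta=i\sigma(\theta,\eta)e_\eta$, we get, taking $t=\tau\abs{\eta}^{1/s}/s$,
\begin{equation}
\label{enorm}
\norm{e_\eta}_{s,\tau}=\max_{k\in\N}\left(\frac{t^k}{k!}\right)^s
\asymp\langle\eta\rangle^{-1/2}e^{\tau\abs{\eta}^{1/s}} .
\end{equation}

\begin{lemma}
\label{wiener}
For $a\in\G^{s,\tau}$, we have
\begin{equation}
\label{w1}
U_a(\eta)\leq C(n,s,\tau)\,\langle\eta\rangle^{2n+2}e^{-\tau\abs{\eta}^{1/s}}\norm{a}_{s,\tau}.
\end{equation}
Conversely, if $a\in{\cal S}'$ and the integral below is finite, then $a\in\G^{s,\tau}$ and
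\begin{equation}
\label{w2}
\norm{a}_{s,\tau}\leq e^\tau\int U_a(\eta)\,e^{\tau\abs{\eta}^{1/s}}\,d\eta .
\end{equation}
\end{lemma}

\begin{proof}
For $\abs{\eta}\leq2$, (\ref{w1}) follows from (\ref{mult}). Let $\abs{\eta}\geq2$, and put
$r=\abs{\eta}-1$ and $\theta=-i\eta/\abs{\eta}$. Then $\sigma(\theta,\zeta)\geq r\geq1$ when
$\abs{\zeta-\eta}\leq1$. For every $k\in\N$,
$$
a_\eta=m(D)\,\partial_\theta^ka,\qquad m(\zeta)=\frac{\psi(\zeta-\eta)}{(i\sigma(\theta,\zeta))^k},\qquad
\norm{m}_{C^{2n+1}}\leq C_n(1+k)^{2n+1}r^{-k}.
$$
With $t=\tau r^{1/s}/s$, we obtain from (\ref{mult}) that
$$
U_a(\eta)\leq C_n(1+k)^{2n+1}\left(\frac{k!}{t^k}\right)^s\norm{a}_{s,\tau}.
$$
We choose $k=[t]$ and use (\ref{stirling}), together with $1+t\leq C\langle\eta\rangle^{1/s}$ and
$r^{1/s}\geq\abs{\eta}^{1/s}-1$. This gives (\ref{w1}).

For the converse, Bernstein's inequality gives
$\norm{\partial_\theta^ka_\eta}_{L^\infty}\leq(\abs{\eta}+1)^kU_a(\eta)$ when $\abs{\theta}=1$. Since
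$t^k/k!\leq e^t$, it follows that
$\norm{a_\eta}_{s,\tau}\leq e^{\tau(\abs{\eta}+1)^{1/s}}U_a(\eta)$. Integrating in $\eta$, we get (\ref{w2}).
\end{proof}

We can now prove Theorem~\ref{main}. If $f$ satisfies (\ref{H}), then
$\abs{f(x+h\eta)-f(x)}\leq h(\eps\abs{\eta}^{1/s}+B)$, and (\ref{Tprop}) gives
\begin{equation}
\label{Tbound}
\norm{T_{h\eta}}_{{\cal L}(H_{\Phi_0+f})}\leq e^{B+\eps\abs{\eta}^{1/s}} .
\end{equation}
By Theorem~\ref{transfer} and (\ref{w1}),
$$
\norm{\Op(a)}_{{\cal L}(H_{\Phi_0+f})}\leq Ce^B\norm{a}_{s,\tau}
\int\langle\eta\rangle^{2n+2}e^{-(\tau-\eps)\abs{\eta}^{1/s}}\,d\eta ,
$$
which proves (\ref{mainest}).

\medskip
Let next $f(x)=-\tau h^{1-1/s}\abs{x}^{1/s}$. This function satisfies (\ref{H}) with $\eps=\tau$ and
$B=0$, and we have $1\in{\cal S}_h\cap H_{\Phi_0+f}$. Set
$$
a=\sum_{j=1}^\infty b_je_{\eta_j}\in\G^{s,\tau},\qquad\eta_j=(2^j,0,\ldots,0),\qquad
b_j=\frac{1}{j^2\norm{e_{\eta_j}}_{s,\tau}} .
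$$
By (\ref{Ope}), the function $v=\Op(a)1$ satisfies
$$
\wt v(x)=\sum_{j=1}^\infty b_j\,e^{-\abs{x+h\eta_j}^2/4h},\qquad x\in\R^n .
$$
All the terms are positive, so by (\ref{enorm}),
$$
\wt v(-h\eta_j)\geq b_j\geq\frac{2^{j/2}}{Cj^2}\,e^{-\tau\abs{\eta_j}^{1/s}}
=\frac{2^{j/2}}{Cj^2}\,e^{f(-h\eta_j)/h}.
$$
Letting $j\to\infty$ and comparing with (\ref{point}), we conclude that $v\notin H_{\Phi_0+f}$. This
finishes the proof of Theorem~\ref{main}.

\remark Let $A_ru(x)$ be the right hand side of (\ref{formula}), with the integration
restricted to $h\abs{\eta}\leq r$. It depends only on the values of $u$ in the ball of radius
$r$ around $x$. Let $\Phi=\Phi_0+f$, with $f$ as in the first part of Theorem~\ref{main}. The proof
above shows that $A_r$ is uniformly bounded on all of $L^2(e^{-2\Phi/h}dx)$, and that for
each $\delta<\tau-\eps$,
$$
\Op(a)-A_r=\Oo(1)\,e^{-\delta(r/h)^{1/s}}:H_\Phi\to L^2(e^{-2\Phi/h}dx).
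$$
For fixed $r$ we thus have a uniformly bounded realization with a remainder
$\exp(-h^{-1/s}/\Oo(1))$, for every $s\geq1$. The uniformly bounded contour realizations of
\cite{HLSZ1} reach this accuracy for $s\leq2$, and have the remainder
$\exp(-h^{-1/(2s-2)}/\Oo(1))$ for $s>2$. Our realization is of a different form and uses no
almost holomorphic extension.

\section{Characterization of the admissible weights}
\label{sec4}

In this section we prove Theorem~\ref{weights}. The implication
(iii)$\Rightarrow$(i) follows from Theorem~\ref{main}, applied with some $\eps\in(\eps_0,\tau)$. The
implication (i)$\Rightarrow$(ii) is contained in the following lemma.

\begin{lemma}
\label{ubp}
Suppose that $\Op(a)=\Oo(1):H_{\Phi_h}\to H_{\Phi_h}$ for each $a\in\G^{s,\tau}$. Then
$\norm{T_{h\eta}}_{{\cal L}(H_{\Phi_h})}\leq Ce^{\tau\abs{\eta}^{1/s}}$, with $C$ independent of $h$ and $\eta$.
\end{lemma}

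\begin{proof}
Fix $h$, $u\in H_{\Phi_h}$, and $x\in\C^n$. The linear forms $a\mapsto\Op(a^{(N)})u(x)$ are
continuous on $\G^{s,\tau}$ by (\ref{dom}). By the Banach--Steinhaus theorem, so is their limit
$a\mapsto\Op(a)u(x)$. Fatou's lemma then shows that the finite seminorm
$a\mapsto\sup_h\norm{\Op(a)}_{{\cal L}(H_{\Phi_h})}$ is lower semicontinuous on the Banach space
$\G^{s,\tau}$. By Baire's theorem it is at most $C\norm{a}_{s,\tau}$. It remains to take $a=e_\eta$
and to use (\ref{Ope}) and (\ref{enorm}).
\end{proof}

We turn to (ii)$\Rightarrow$(iii). For weighted $L^p$ spaces, it is classical that translation
invariance forces the weight to be moderate, see \cite[Section 5.1]{FG} and the references
there. A space of holomorphic functions does not determine its weight pointwise, and we
shall produce a moderate weight by averaging. Put
$$
v(\eta)=\sup_{0<h\leq1}\max\left(1,\ \norm{T_{h\eta}}_{{\cal L}(H_{\Phi_h})},\
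\norm{T_{-h\eta}}_{{\cal L}(H_{\Phi_h})}\right),\qquad
\rho(\eta)=\frac{1}{v(\eta)^2(1+\abs{\eta})^{2n+1}} .
$$
The function $v$ is even and lower semicontinuous. It is finite by (ii) and
submultiplicative by (\ref{Tprop}). Hence
\begin{equation}
\label{super}
\rho(\eta+\zeta)\geq\rho(\eta)\rho(\zeta).
\end{equation}
Let $W_h=e^{-2(\Phi_h-\Phi_0)/h}$ and
$$
W_h^*(x)=\int W_h(x-h\eta)\,\rho(\eta)\,d\eta\in(0,\infty].
$$
For every entire function $u$, Tonelli's theorem and (\ref{Tprop}) give
$$
\int\abs{\wt u}^2W_h^*\,dx=\int\norm{T_{h\eta}u}_{\Phi_h}^2\,\rho(\eta)\,d\eta .
$$
Since $T_{h\eta}^{-1}=T_{-h\eta}$, we have
$v(\eta)^{-1}\norm{u}_{\Phi_h}\leq\norm{T_{h\eta}u}_{\Phi_h}\leq v(\eta)\norm{u}_{\Phi_h}$, also when these
norms are infinite. Therefore
\begin{equation}
\label{equiv}
\left(\int v^{-2}\rho\,d\eta\right)\norm{u}_{\Phi_h}^2\leq\int\abs{\wt u}^2W_h^*\,dx
\leq\left(\int v^2\rho\,d\eta\right)\norm{u}_{\Phi_h}^2 .
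\end{equation}
Both constants are positive, finite, and independent of $h$. Moreover, by (\ref{super}),
\begin{equation}
\label{moderate}
W_h^*(x+h\zeta)=\int W_h(x-h\eta)\,\rho(\eta+\zeta)\,d\eta\geq\rho(\zeta)\,W_h^*(x).
\end{equation}
As $H_{\Phi_h}\neq\{0\}$, (\ref{equiv}) shows that $W_h^*$ is finite at some point. By
(\ref{moderate}) it is then finite everywhere. We set $f_h=-\frac h2\log W_h^*$. Now (\ref{equiv})
is the equivalence of norms in (iii), and (\ref{moderate}) gives
$$
\abs{f_h(x+h\zeta)-f_h(x)}\leq h\left(\log v(\zeta)+\left(n+\tfrac12\right)\log(1+\abs{\zeta})\right).
$$
Given $\eps>\eps_0$, we apply (ii) with a constant in $(\eps_0,\eps)$ and find that the right hand
side is at most $h(\eps\abs{\zeta}^{1/s}+B_\eps)$. This is (\ref{H}), and Theorem~\ref{weights} is proved.

\medskip
For weights of the form usually met in applications, the H\"older condition is necessary for
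the given weight itself.

\begin{prop}
\label{fixed}
Let $s>1$, let $g:\C^n\to\R$ be bounded, continuous, and independent of $h$, and put
$$
\Phi_h=\Phi_0+h^{1-\frac1s}g,\qquad[g]=\sup_{x\neq y}\frac{\abs{g(x)-g(y)}}{\abs{x-y}^{1/s}} .
$$
If $[g]<\tau$, then $\Op(a)$ is uniformly bounded on $H_{\Phi_h}$ for every $a\in\G^{s,\tau}$. If
$[g]>\tau$, this fails for some $a\in\G^{s,\tau}$.
\end{prop}

\begin{proof}
The first statement is a case of Theorem~\ref{main}. Assume that all the operators are
uniformly bounded, and let $u_x=T_{-x}1$. Then
$$
\norm{u_x}_{\Phi_h}^2=\int e^{-\abs{z}^2/2h}\,e^{-2h^{-1/s}g(x+z)}\,dz .
$$
Since $s>1$ and $g$ is bounded, the region $\abs{z}\geq\delta$ contributes $\Oo(e^{-\delta^2/8h})$ for
each fixed $\delta>0$. By the continuity of $g$, it follows that
$h^{1/s}\log\norm{u_x}_{\Phi_h}\to-g(x)$ as $h\to0$. Now $T_{x-y}u_x$ is a unimodular multiple of
$u_y$, so Lemma~\ref{ubp} gives
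$$
\norm{u_y}_{\Phi_h}\leq C\exp\left(\tau h^{-1/s}\abs{x-y}^{1/s}\right)\norm{u_x}_{\Phi_h}.
$$
Letting $h\to0$, we get $g(x)-g(y)\leq\tau\abs{x-y}^{1/s}$, that is, $[g]\leq\tau$.
\end{proof}

\remark There are $g\in C_0^\infty(\C^n)$ with $\abs{g}\leq1/C$ and $\abs{\nabla g}\leq1/C$ which take values
arbitrarily close to $\pm1/C$ at two points at distance $2$. For these, $[g]$ is
arbitrarily close to $2^{1-1/s}/C$. Hence the bound (\ref{bestC}) cannot be lowered when $s>1$.

\section{Weights with a cusp and a Beals type theorem}
\label{sec5}

We now prove Theorem~\ref{beals}. All constants in this section depend only on $n$, $s$,
$\tau$, and $\eps$. By the Schwartz kernel theorem and the metaplectic invariance of the Weyl
calculus \cite{Sj96}, \cite{HiSj}, the operator $A$ has a unique Weyl symbol
$a\in{\cal S}'(\C^n)$. The formulas (\ref{model}) and (\ref{cov}) remain valid, with (\ref{model})
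read as a distributional pairing. Let $M=M_\eps(A)$ and fix $\eps'\in(\tau,\eps)$. By (\ref{w2}), it
is enough to show that
\begin{equation}
\label{goal}
U_a(\eta)\leq CM\,e^{-\eps'\abs{\eta}^{1/s}},\qquad\eta\in\C^n .
\end{equation}

The first step is to bound a family of Fourier multipliers applied to $a$.

\begin{lemma}
\label{test}
Let $u$ be a holomorphic polynomial, and let $p(\zeta)=\wt u(h\zeta)\in{\cal S}(\C^n)$. Then
\begin{equation}
\label{testest}
\norm{p(D)a}_{L^\infty}\leq CM\left(\int\abs{p(\zeta)}^2e^{-2\eps\abs{\zeta}^{1/s}}\,d\zeta\right)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A_w=T_wAT_{-w}$. By (\ref{cov}) and (\ref{model}),
$$
A_wu(0)=\int G(z)\,a(w+z)\,dz,\qquad G(z)=(\pi h)^{-n}e^{-\abs{z}^2/h}u(2z).
$$
By (\ref{Ope}) and (\ref{Tprop}), we have $\int Ge_\zeta\,dz=T_{h\zeta}u(0)=p(\zeta)$. Thus
$G=\check p$, and
$$
A_wu(0)=(p(D)a)(w).
$$
The family of weights in (\ref{Meps}) is translation invariant, so $M_\eps(A_w)=M$. For every
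$L>0$ this family contains
$$
f_L(x)=\eps\,h^{1-\frac1s}\min(\abs{x},L)^{\frac1s},
$$
and $f_L(0)=0$. Hence, by (\ref{point}),
$$
\abs{A_wu(0)}\leq Ch^{-n}\norm{A_wu}_{\Phi_0+f_L}\leq CMh^{-n}\norm{u}_{\Phi_0+f_L}.
$$
Letting $L\to\infty$ and substituting $x=h\zeta$ in the last norm, we obtain (\ref{testest}).
\end{proof}

If $p$ has no zeros in the ball $\abs{\zeta-\eta}\leq1$, we can write
\begin{equation}
\label{divide}
a_\eta=m(D)\,p(D)a,\qquad m(\zeta)=\frac{\psi(\zeta-\eta)}{p(\zeta)} .
\end{equation}
For $\abs{\eta}\leq2$ we take $u=1$, so that $p(\zeta)=e^{-h\abs{\zeta}^2/4}$. Then (\ref{goal}) follows
from (\ref{mult}), (\ref{testest}), and (\ref{divide}).

\medskip
Let now $R=\abs{\eta}\geq2$. We shall choose a monomial $u$ for which
$\abs{p(\zeta)}e^{-\eps'\abs{\zeta}^{1/s}}$ is essentially largest at $\zeta=\eta$. Put
$$
\Psi(r)=\eps'r^{1/s}+\frac{hr^2}{4},\qquad\kappa=R\,\Psi'(R)=\frac{\eps'}{s}R^{1/s}+\frac{hR^2}{2},
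$$
let $k$ be the integer with $\kappa\leq k<\kappa+1$, and define $u$ by
$$
u(h\zeta)=\left(\frac{\zeta\cdot\ov\eta}{R^2}\right)^k .
$$
Since $\Psi$ is a convex function of $\log r$, we have $\Psi(r)\geq\Psi(R)+\kappa\log(r/R)$. Therefore,
with $r=\abs{\zeta}>0$,
$$
\abs{p(\zeta)}e^{-\eps'r^{1/s}}\leq\left(\frac rR\right)^ke^{-\Psi(r)}
\leq\left(\frac rR\right)^{k-\kappa}e^{-\Psi(R)}\leq(1+r)\,e^{-\Psi(R)} .
$$
As $\eps>\eps'$, Lemma~\ref{test} gives
\begin{equation}
\label{upper}
\norm{p(D)a}_{L^\infty}\leq CM\,e^{-\eps'R^{1/s}}e^{-hR^2/4}.
\end{equation}

It remains to estimate the multiplier $m$ in (\ref{divide}). Write $\zeta=\eta+\theta$ with
$\abs{\theta}\leq1$, and let $z=\theta\cdot\ov\eta/R$, so that $\abs{z/R}\leq1/2$. Then
\begin{align*}
p(\eta+\theta)&=\exp\left(k\log\left(1+\frac zR\right)-\frac{hR^2}{4}-\frac{hR}{2}\,{\rm Re}\,z
-\frac{h\abs{\theta}^2}{4}\right)\\
&=e^{-hR^2/4}\,e^{ih\sigma(\eta,\theta)/2}\,e^{\Theta(\theta)},
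\end{align*}
where
$$
\Theta(\theta)=k\left(\log\left(1+\frac zR\right)-\frac zR\right)
+\left(\frac kR-\frac{hR}{2}\right)z-\frac{h\abs{\theta}^2}{4}.
$$
Since $s\geq1$ and $h\leq1$, we have $k/R^2\leq C$ and $0\leq k/R-hR/2\leq C$. Thus $\Theta$ is
bounded in $C^{2n+1}$ on the unit ball, uniformly in $h$ and $\eta$. The factor
$e^{ih\sigma(\eta,\theta)/2}$ is a character in $\theta$. It only translates $\abs{\check m}$ and does not affect
its $L^1$ norm. Applying (\ref{mult}) to $\psi e^{-\Theta}$, we get
\begin{equation}
\label{mbound}
\norm{\check m}_{L^1}\leq Ce^{hR^2/4}.
\end{equation}
The Gaussian factors in (\ref{upper}) and (\ref{mbound}) cancel, and (\ref{goal}) follows from
(\ref{divide}). Hence $\norm{a}_{s,\tau}\leq CM$. The bounded operators $A$ and $\Op(a)$ agree on the
dense subspace ${\cal S}_h$, and Theorem~\ref{beals} is proved.

\remark For $s>1$, the weights of Theorem~\ref{old} would not suffice here. If
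$\abs{\eta}=h^{-(1-1/s)}$, then $\Op(e_\eta)=T_{h\eta}$ has norm at most $e^{1/C}$ on every space
$H_{\Phi_0+f}$ with $\norm{\nabla f}_{L^\infty}\leq h^{1-1/s}/C$. Yet the symbols $e_\eta$ are not even
bounded in $C^1$ as $h\to0$.

\section{Lipschitz weights and the operator norm}
\label{sec6}

Let $\Phi=\Phi_0+f$ be as in Theorem~\ref{normthm}, and assume that $\norm{a}_{s,\tau}\leq1$. We write
$(\cdot,\cdot)_\Phi$ for the scalar product in $L^2(e^{-2\Phi/h}dx)$, and set
$$
\lambda=\norm{\nabla f}_{L^\infty},\qquad\mu=h^{1/2}+\lambda\leq2,\qquad Z=h\partial_x-\ov x/2 .
$$
Theorem~\ref{normthm} will follow from a quantization--multiplication formula. For
$C^{1,1}$ weights satisfying (\ref{oldhyp}) with $k=0,1,2$, such a formula is proved in
\cite[Section 2]{X}, with an almost holomorphic extension of $a$ and an error $\Oo(h)$; see
also \cite{R}. We use the same scheme, a Taylor expansion followed by an integration by
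parts, with (\ref{dom}) in place of the contour deformation.

\begin{prop}
\label{toeplitz}
For $u,v\in H_\Phi$, we have
\begin{equation}
\label{qm}
(\Op(a)u,v)_\Phi=\left((a+4\,\partial_{\ov x}a\cdot\partial_xf)u,v\right)_\Phi
+\Oo(h+\lambda^2)\norm{u}_\Phi\norm{v}_\Phi .
\end{equation}
\end{prop}

\begin{proof}
Let ${\cal M}={\cal M}_\varrho$ be as in (\ref{mean}), with $\varrho=h/\mu\leq h^{1/2}$. Since $\varrho\lambda\leq h$,
Minkowski's inequality gives
\begin{equation}
\label{Mbound}
\norm{e^{-f/h}{\cal M}u}_{L^2}\leq C\norm{u}_\Phi .
\end{equation}
Fix $x$. By (\ref{T}), the Taylor expansion of $T_xu$ at the origin is
$$
T_xu(y)=\wt u(x)+\frac yh\cdot\wt{Zu}(x)+r_x(y),\qquad r_x(y)=\Oo(\abs{y}^2).
$$
From (\ref{mean}) and the Cauchy inequalities we get
\begin{equation}
\label{cauchy}
\abs{\wt u(x)}\leq C{\cal M}u(x),\qquad\big|\wt{Zu}(x)\big|\leq C\mu\,{\cal M}u(x),
\end{equation}
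as well as $\abs{r_x(h\eta)}\leq C\mu^2\abs{\eta}^2{\cal M}u(x)$ when $\mu\abs{\eta}\leq1$. When $\mu\abs{\eta}\geq1$, we
estimate the three other terms of the expansion separately, using (\ref{Tprop}) and
(\ref{cauchy}). In both cases,
\begin{equation}
\label{rem}
\abs{\wt{r_x}(h\eta)}\leq C\mu^2\abs{\eta}^2\left({\cal M}u(x)+\abs{\wt u(x+h\eta)}\right).
\end{equation}

By density we may assume that $u\in{\cal S}_h\cap H_\Phi$, and then $r_x\in{\cal S}_h$. Put
$A_x=\Op(a(\cdot+x))$. By (\ref{cov}), $\wt{\Op(a)u}(x)=A_xT_xu(0)$. We evaluate (\ref{model}) at the
origin and expand $a$ at $x$. The Gaussian moments of odd order vanish, and we find
$$
A_x1(0)=a(x)+\Oo(h),\qquad(A_xy_j)(0)=2h\,\partial_{\ov x_j}a(x)+\Oo(h^2).
$$
We estimate $A_xr_x(0)$ by (\ref{dom}) and (\ref{rem}), noticing that $U_{a(\cdot+x)}=U_a$.
Together with (\ref{cauchy}), this gives
\begin{multline*}
\abs{\wt{\Op(a)u}(x)-a(x)\wt u(x)-2\,\partial_{\ov x}a(x)\cdot\wt{Zu}(x)}\\
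\leq C\mu^2\left({\cal M}u(x)+\int\abs{\eta}^2U_a(\eta)\abs{\wt u(x+h\eta)}\,d\eta\right).
\end{multline*}
Using (\ref{Mbound}), (\ref{w1}), and (\ref{Tbound}), we conclude that
\begin{equation}
\label{expand}
\norm{\Op(a)u-au-2\,\partial_{\ov x}a\cdot Zu}_\Phi\leq C\mu^2\norm{u}_\Phi,\qquad
\norm{Zu}_\Phi\leq C\mu\norm{u}_\Phi .
\end{equation}
Finally, $(Zu)\,\ov v\,e^{-2\Phi_0/h}=h\partial_x(u\ov ve^{-2\Phi_0/h})$. If $b:\C^n\to\C^n$ is bounded with
bounded first derivatives, an integration by parts therefore gives
\begin{equation}
\label{ibp}
(b\cdot Zu,v)_\Phi=\left((2\,b\cdot\partial_xf-h\,\partial_x\cdot b)u,v\right)_\Phi .
\end{equation}
There are no boundary terms, since $b\,u\ov ve^{-2\Phi/h}$ and its derivatives
$\partial_{x_j}$ are integrable. Taking $b=2\,\partial_{\ov x}a$, we obtain (\ref{qm}).
\end{proof}

It follows at once from (\ref{qm}) that
$\norm{\Op(a)}_{{\cal L}(H_\Phi)}\leq\norm{a}_{L^\infty}+C(h+\lambda)$. For the opposite inequality, let
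$x_0\in\C^n$ and let $u$ be the multiple of $T_{-x_0}1$ with $\norm{u}_\Phi=1$. Then
$Zu=-\frac12(\ov x-\ov x_0)u$. From (\ref{expand}), and from (\ref{ibp}) with $b$ constant, we get
$$
\int\abs{x-x_0}^2\abs{u}^2e^{-2\Phi/h}\,dx=\Oo(\mu^2),\qquad
\int(\ov x-\ov x_0)\abs{u}^2e^{-2\Phi/h}\,dx=\Oo(\lambda).
$$
Taylor's formula for $a$ at $x_0$ and (\ref{qm}) now give
$$
(\Op(a)u,u)_\Phi=a(x_0)+\Oo(h+\lambda),
$$
uniformly in $x_0$. Taking the supremum over $x_0$ completes the proof of Theorem~\ref{normthm}.

\begin{thebibliography}{99}

\bibitem{B} R. Beals, {\it Characterization of pseudodifferential operators and
applications}, Duke Math. J. {\bf 44} (1977), 45--57.

\bibitem{CNR} E. Cordero, F. Nicola, and L. Rodino, {\it Gabor representations of
evolution operators}, Trans. Amer. Math. Soc. {\bf 367} (2015), 7639--7663;
arXiv:1209.0945.

\bibitem{FG} H. G. Feichtinger and A. Gumber, {\it Completeness of shifted dilates in
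invariant Banach spaces of tempered distributions}, arXiv:2008.06119.

\bibitem{G} K. Gr\"ochenig, {\it Time-frequency analysis of Sj\"ostrand's class}, Rev.
Mat. Iberoam. {\bf 22} (2006), 703--724.

\bibitem{GR} K. Gr\"ochenig and Z. Rzeszotnik, {\it Banach algebras of pseudodifferential
operators and their almost diagonalization}, Ann. Inst. Fourier {\bf 58} (2008),
2279--2314.

\bibitem{GJ} Y. Guedes Bonthonneau and M. J\'ez\'equel, {\it FBI transform in Gevrey classes
and Anosov flows}, arXiv:2001.03610.

\bibitem{HJ} M. Hitrik and R. Johnson, {\it Weighted symbol spaces, magnetic translations,
and pseudodifferential operators}, arXiv:2506.12191.

\bibitem{HLSZ1} M. Hitrik, R. Lascar, J. Sj\"ostrand, and M. Zerzeri, {\it Semiclassical
Gevrey operators in the complex domain}, Ann. Inst. Fourier {\bf 73} (2023), 1269--1318.

\bibitem{HLSZ2} M. Hitrik, R. Lascar, J. Sj\"ostrand, and M. Zerzeri, {\it Semiclassical
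Gevrey operators and magnetic translations}, J. Spectr. Theory {\bf 12} (2022), 53--82;
arXiv:2009.09128.

\bibitem{HLSZ3} M. Hitrik, R. Lascar, J. Sj\"ostrand, and M. Zerzeri, {\it Semiclassical
Gevrey operators on exponentially weighted spaces of holomorphic functions}, survey,
\url{https://www.math.ucla.edu/~hitrik/Gevrey_survey_final.pdf}.

\bibitem{HiSj} M. Hitrik and J. Sj\"ostrand, {\it Two minicourses on analytic microlocal
analysis}, in Algebraic and Analytic Microlocal Analysis, Springer Proc. Math. Stat.
{\bf 269} (2018), 483--540.

\bibitem{R} M. Rouleux, {\it Absence of resonances for semiclassical Schr\"odinger operators
with Gevrey coefficients}, Hokkaido Math. J. {\bf 30} (2001), 475--517.

\bibitem{Sj94} J. Sj\"ostrand, {\it An algebra of pseudodifferential operators}, Math. Res.
Lett. {\bf 1} (1994), 185--192.

\bibitem{Sj96} J. Sj\"ostrand, {\it Function spaces associated to global I-Lagrangian
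manifolds}, in Structure of Solutions of Differential Equations (Katata/Kyoto, 1995),
World Scientific, 1996, 369--423.

\bibitem{X} H. Xiong, {\it Boundary spectral estimates for semiclassical Gevrey operators},
J. Spectr. Theory {\bf 15} (2025), 1503--1522; arXiv:2408.09098.

\end{thebibliography}

\end{document}
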